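\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{On the Optimal Size of the Sparse Component\\ of a Poisson Multinomial Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(n,k)$-\emph{Poisson Multinomial Distribution} (PMD) describes how many of $n$ independent trials, each with its own probabilities, end in each of $k$ outcomes. Daskalakis, Kamath and Tzamos~\cite{DKT15} proved that every PMD is within total variation distance $\ve$ of a discretized Gaussian plus an independent PMD with roughly $k^{26}/\ve^{8}$ summands. We show that $O(k^2/\ve^2)$ summands suffice. We also show that $\Omega(k^2/\ve^2)$ are necessary, for every $k\ge2$ and every $\ve$ below an absolute constant. The upper bound uses the same discretization as~\cite{DKT15}, makes no assumption on the PMD, and holds in Hellinger distance. It yields an $\ve$-cover of the $(n,k)$-PMDs of size $n^k\cdot 2^{O(k^3\ve^{-2}\log(k/\ve))}$.
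\end{abstract}

\section{Introduction}

Suppose that $n$ balls fall independently into $k$ bins, each ball following its own distribution. The law of the vector of bin loads is called an $(n,k)$-Poisson Multinomial Distribution (PMD). A PMD may look Gaussian in some directions and be far from Gaussian in others. The structure theorem of Daskalakis, Kamath and Tzamos~\cite{DKT15} says that, up to error $\ve$, the non-Gaussian behavior can be produced by a number of balls that does not depend on $n$. These balls form the \emph{sparse component} of the approximation. We study two questions about it:
\begin{enumerate}
\item As a function of $k$ and $\ve$, how many summands does the sparse component need?
\item What does the answer give for covers of the set of all PMDs?
\end{enumerate}

\paragraph{Structure of PMDs}
For $k=2$, the structure theorem of Daskalakis and Papadimitriou~\cite{DP15} has $O(1/\ve^3)$ summands in its sparse case. For general $k$, Theorems~1 and~5 of~\cite{DKT15} approximate any PMD by a discretized Gaussian plus an independent PMD with $k^{26+\delta}/\ve^{8+\delta}$ summands, where $\delta>0$ is any constant. Their proof rests on the central limit theorem (CLT) of Valiant and Valiant~\cite{VV11}.

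The dependence of that CLT on $n$ was later removed by Daskalakis, De, Kamath and Tzamos~\cite{DDKT16} and by Diakonikolas, Kane and Stewart~\cite{DKS16}; see~\cite{BLX18} for more general lattice sums. These CLTs are informative only when the variance is large in all relevant directions. The paper~\cite{DKS16} also bounds the number of \emph{distinct} summands needed to approximate a PMD, with no bound on their multiplicities. We are not aware of a published improvement on the size of the sparse component for general $k$. Our main results determine this size.

\begin{theorem}[PMD Structure]\label{thm:main}
There is an absolute constant $C$ with the following property. For every $(n,k)$-Poisson multinomial random vector $X$ and every $\ve\in(0,1)$, there are a discretized Gaussian $G$ and an independent $(m,k)$-Poisson multinomial random vector $Y$ such that
\[
m\le Ck^2/\ve^2\qquad\text{and}\qquad \dtv(X,G+Y)\le\ve .
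\]
\end{theorem}

Here $G$ is discretized by the structure preserving rounding of~\cite{DKT15}, recalled in Definition~\ref{def:round}. Theorem~\ref{thm:struct} is a more detailed statement. It gives the bound in Hellinger distance, and shows that the mean and covariance of $X$ are matched exactly before the Gaussian is rounded.

\begin{theorem}[Optimality]\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For all $k\ge2$ and $m\ge1$, there is an $(n,k)$-Poisson multinomial random vector $X$ with $n=O(m+k^2)$ such that
\[
\dtv(X,G+Y)\ge c\min\{1,k/\sqrt m\}
\]
for every discretized Gaussian $G$ and every independent $(m,k)$-Poisson multinomial random vector $Y$.
\end{theorem}

Thus, for all $k\ge2$ and $m\ge1$, the worst-case error of the best approximation with $m$ summands is $\Theta(\min\{1,k/\sqrt m\})$.

\paragraph{Covers for PMDs}
The structure theorem of~\cite{DKT15} gives an $\ve$-cover of size $n^{k^2}\cdot2^{\mathrm{poly}(k/\ve)}$, where the polynomial is at least the size of the sparse component. The first factor was reduced to $n^{O(k)}$ in~\cite{DDKT16}. Our theorem reduces the second.

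\begin{corollary}[PMD Covers]\label{cor:cover}
For $k\ge2$ and $\ve\in(0,1)$, the $(n,k)$-PMDs have an $\ve$-cover in total variation distance of size $n^k\cdot 2^{O(k^3\ve^{-2}\log(k/\ve))}$.
\end{corollary}

The members of this cover need not be PMDs. For fixed $k$ and $\ve\to0$, the quasi-polynomial covers of~\cite{DKT15,DDKT16,DKS16} are smaller, but those bounds are doubly exponential in $k$.

\subsection{Approach}

\paragraph{Structure}
The proof in~\cite{DKT15} moves all parameters away from $0$ and $1$, and then applies a CLT to groups of summands. We instead deform the summands continuously until a constant fraction of them are deterministic. The variance that they lose is collected in a \emph{symmetric flow}, which moves a Poisson number of balls in each direction between each pair of bins. Only $O(k^2)$ statistics must be controlled during the deformation, so there is room for it whenever $n$ exceeds a constant multiple of $k^2$.

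The error of the deformation is of third order. An entropy argument shows that changing the outcome of a typical summand moves the whole distribution by only $s=O(\sqrt{k/n})$ in Hellinger distance, with no assumption on the covariance. Adding up the errors of the summands would give $ns^3=O(k^{3/2}/\sqrt n)$. We arrange for their main parts to be orthogonal, which gives $\sqrt n\,s^2=O(k/\sqrt n)$. We then repeat until $O(k^2/\ve^2)$ summands remain.

It remains to turn the flow into a Gaussian. Its covariance matrix is the Laplacian of a weighted graph on the bins. After edges of total weight $O(k^2/\ve^2)$ are deleted, every component is connected well enough to satisfy a CLT and to hide the rounding noise. The deleted edges join the sparse component.

Several ingredients come from earlier work. The view of PMD covariances as Laplacians is from~\cite{DDKT16}, which also uses a dimension count (the Shapley--Folkman lemma) on the first two moments. Our dimension counts are in the style of Beck and Fiala~\cite{BF81}. Bounding the effect of a shift by an entropy increment is a method from the theory of random walks~\cite{KV83,BDKY15}. Our graph decomposition combines the familiar removal of sparse cuts (see, e.g.,~\cite{KVV04}) with a theorem of Alev, Anari, Lau and Oveis Gharan~\cite{AALO18}.

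\paragraph{Lower Bound}
A Gaussian is symmetric about its mean, so any skewness must come from the sparse component or from rounding. We take about $k/2$ independent skewed binomials and construct one bounded test function that detects the skewness of all of them together.

\section{Preliminaries}

\subsection{Parameters}
We assume $k\ge2$, since the case $k=1$ is trivial. We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$. The construction has a single parameter $K\ge C_0$, where $C_0$ is a large absolute constant. Theorem~\ref{thm:main} corresponds to $K=\Theta(1/\ve^2)$.

\subsection{Definitions}
We write the convolution of finite signed measures as a product. The total variation norm of $A$ is $\|A\|$, and $\bar A$ is the reflection of $A$ in the origin. The point mass at $v$ is $z^v$. For $a,b\in[k]$ we put
\[
z_a=z^{e_a},\qquad u_{ab}=z_b/z_a-1,\qquad \Delta_{ab}=u_{ab}+u_{ba}=-u_{ab}u_{ba}.
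\]
For probability measures, $\dtv(P,Q)=\frac12\|P-Q\|$. The Hellinger distance $h$ is given by $h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, and $\dtv\le h$.

A \emph{weighted graph} $w$ assigns a weight $w_{ab}\ge0$ to each unordered pair of distinct vertices. Its edges are the pairs of positive weight, and its Laplacian is $L_w=\sum_{a<b}w_{ab}(e_a-e_b)(e_a-e_b)^T$. We write $w(S,S')$ for the weight between disjoint sets, and $R_{ab}$ for the effective resistance when the weights are conductances.

\begin{definition}
A \emph{categorical random variable} (CRV) has a law $p=\sum_{a\in[k]}p(a)z_a$, where $p(\cdot)$ is a probability vector. An \emph{$(n,k)$-PMD} is a product $\prod_{i\le n}p_i$ of such laws. A \emph{translated PMD} is a PMD multiplied by $z^v$ for some $v\in\Z^k$. In both cases the \emph{weights} are $w_{ab}=\sum_ip_i(a)p_i(b)$, and the covariance matrix is $L_w$.
\end{definition}

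\begin{definition}
A \emph{Poisson flow} with rates $r_{ab}\ge0$ is the measure $\exp(\sum_{a\ne b}r_{ab}u_{ab})$. It is the law of $\sum_{a\ne b}\xi_{ab}(e_b-e_a)$ for independent Poisson variables $\xi_{ab}$ with means $r_{ab}$. The \emph{symmetric flow} with weights $w$ is
\[
Z_w=\exp\Big(\tfrac12\sum_{a<b}w_{ab}\Delta_{ab}\Big).
\]
It has mean $0$ and covariance matrix $L_w$, and $Z_wZ_{w'}=Z_{w+w'}$.
\end{definition}

\begin{definition}[\cite{DKT15}]\label{def:round}
Let $\Sigma$ be block diagonal, and designate one \emph{pivot} coordinate in each block. Let $g\sim\cN(\mu,\Sigma)$. The \emph{structure preserving rounding} replaces each non-pivot coordinate $g_a$ by the nearest integer $\lfloor g_a\rceil$, and sets each pivot so that the sum over its block agrees with that of $\mu$. A \emph{discretized Gaussian} is either a vector of this form or a Gaussian with every coordinate rounded to the nearest integer.
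\end{definition}

Our upper bound uses the first kind. Our lower bound holds for both.

\section{Structure of PMDs}\label{sec:structure}

The following statement implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:struct}
Let $K\ge C_0$, and let $X$ be an $(n,k)$-Poisson multinomial random vector. There are an $(m,k)$-Poisson multinomial random vector $Y$ and an independent structure preserving rounding $G$ of a Gaussian $\cN(\mu,\Sigma)$ such that
\[
m\lesssim Kk^2\qquad\text{and}\qquad h(X,G+Y)\lesssim K^{-1/2}.
\]
Moreover, $\mu\in\Z^k$, the matrix $\Sigma$ is a Laplacian, $\mu+\E Y=\E X$, and $\Sigma+\Cov Y=\Cov X$. All eigenvalues of the restriction of $\Sigma$ to the non-pivot coordinates are at least $K/2$.
\end{theorem}

The proof has three steps. The lemmas stated here are proved in Appendix~\ref{app:structure}.

\paragraph{Step 1}
We reduce the number of summands at the price of adding a symmetric flow. The starting point is an analogue, for the Hellinger distance, of Foster's identity $\sum_ew_eR_e=k-1$ for connected graphs.

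\begin{lemma}[Shift Lemma]\label{lem:shift}
Let $P=\prod_ip_i$ be an $(n,k)$-PMD, and let $P^{-i}=\prod_{j\ne i}p_j$. Then
\[
\sum_i\sum_{a,b}p_i(a)p_i(b)\,h^2(z_aP^{-i},z_bP^{-i})\lesssim k .
\]
If $P$ is a translated PMD or a symmetric flow with weights $w$, then $\sum_{a<b}w_{ab}\,h^2(z_aP,z_bP)\lesssim k$.
\end{lemma}

We use it to remove a constant fraction of the summands.

\begin{lemma}[Reduction Lemma]\label{lem:reduce}
Let $P$ be a translated $(n,k)$-PMD with $n\ge C_0k^2$. There are a translated PMD $P'$ with at most $0.99n$ summands and a symmetric flow $Z_w$ such that $h(P,P'Z_w)\lesssim k/\sqrt n$. The measures $P$ and $P'Z_w$ have the same mean and covariance.
\end{lemma}

\paragraph{Step 2}
We split the graph of the flow into well-connected blocks and a remainder of small weight.

\begin{lemma}\label{lem:decomp}
From any weighted graph on $[k]$ one can delete edges of total weight $O(Kk^2)$ so that the remaining graph $w'$ has the following properties.
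\begin{enumerate}
\item Every edge $e$ of $w'$ has $R_e\le1/(Kk)$, where the resistance is computed in $w'$.
\item If $B$ is a connected component and $S\subseteq B$, then $w'(S,B\setminus S)\ge K\sqrt{k/|B|}\;|S|\,|B\setminus S|$.
\end{enumerate}
\end{lemma}

The flow on the deleted edges can be returned to the sparse component.

\begin{lemma}\label{lem:light}
If $w$ has total weight $O(Kk^2)$, there is a translated PMD $P$ with $O(Kk^2)$ summands, mean $0$ and weights $w$, such that $\|Z_w-P\|\lesssim1/K$.
\end{lemma}

\paragraph{Step 3}
We replace the flow on each block by a Gaussian.

\begin{lemma}[Block CLT]\label{lem:clt}
Let $\kappa\ge1$, and let $w$ be a weighted graph on a set $B$ with $|B|\ge2$. Suppose that $w(S,B\setminus S)\ge\kappa|S|\,|B\setminus S|$ for all $S\subseteq B$. Then there is a pivot $o\in B$ for which the structure preserving rounding $G$ of $\cN(0,L_w)$, with the single block $B$, satisfies
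\[
h^2(Z_w,G)\lesssim\sum_ew_eR_e^2+\kappa^{-2}.
\]
The matrix $L$ obtained from $L_w$ by deleting row and column $o$ satisfies $\tr L^{-1}\le2/\kappa$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
Apply Lemma~\ref{lem:reduce} until at most $Kk^2$ summands remain. The errors are dominated by a geometric series with largest term $O(K^{-1/2})$. Hence $X$ is within Hellinger distance $O(K^{-1/2})$ of $P'Z_w$, where $P'$ is a translated PMD with at most $Kk^2$ summands.

Take $w'$ from Lemma~\ref{lem:decomp}, and write $Z_w=Z_{w'}Z_{w-w'}$. By Lemma~\ref{lem:light} and the inequality $h^2(P,Q)\le\|P-Q\|$, we may replace $Z_{w-w'}$ by a translated PMD $P''$ at Hellinger cost $O(K^{-1/2})$. Write $P'P''$ as the law of $\mu+Y$, where $\mu\in\Z^k$ and $Y$ has $O(Kk^2)$ summands.

The flow $Z_{w'}$ is a product measure over the components $B$ of $w'$. Apply Lemma~\ref{lem:clt} with $\kappa=K\sqrt{k/|B|}$ to each component that is not a singleton. Singletons become deterministic blocks. Since $h^2$ is subadditive over product measures, Foster's identity bounds the total squared error by a constant times
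\[
\sum_B\Big(\frac{|B|}{Kk}+\frac{|B|}{K^2k}\Big)\le\frac2K .
\]
Put $\Sigma=L_{w'}$. Rounding commutes with translation by the integer vector $\mu$, so we have obtained the required $G$. Every step before the rounding preserves the mean and covariance. The eigenvalue bound follows from $\tr L^{-1}\le2/\kappa\le2/K$ in each block.
\end{proof}

\section{A Lower Bound for the Sparse Component}\label{sec:lower}

We now describe the PMD of Theorem~\ref{thm:lower}. Let $r=\lfloor k/2\rfloor$ and $N=\lceil C(k+m/r)\rceil$, where $C$ is a large absolute constant. For each $j\le r$, take $N$ summands with law $\frac13z_{2j-1}+\frac23z_{2j}$. Let $X$ be the sum of all $rN=O(m+k^2)$ summands. Since $\sqrt{r/N}=\Theta(\min\{1,k/\sqrt m\})$, Theorem~\ref{thm:lower} follows from the next lemma.

\begin{lemma}\label{lem:lower}
For every discretized Gaussian $G$ and every independent $(m,k)$-Poisson multinomial random vector $Y$, we have $\dtv(X,G+Y)\gtrsim\sqrt{r/N}$.
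\end{lemma}

Rounding a nearly degenerate Gaussian can create skewness. The proof, given in Appendix~\ref{app:lower}, therefore first finds many coordinates on which the Gaussian must be far from degenerate. The test function uses only those coordinates.

\section{Covers for PMDs}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
It suffices to achieve error $O(\ve)$. We discretize the parameters in Theorem~\ref{thm:struct}, with $K=C_0/\ve^2$. By adding deterministic summands to $Y$ and adjusting $\mu$, we may fix $m=O(k^2/\ve^2)$.

The vector $\mu$ has integer entries in $[-m,n]$ with sum $n-m$, so it has at most $(n+m+1)^{k-1}$ values. There are at most $k^k$ choices of blocks and pivots. Rounding the summands of $Y$ to probability vectors on a grid of spacing $1/\lceil mk/\ve\rceil$ costs $O(\ve)$ and leaves $(k/\ve)^{O(mk)}$ choices.

The weights of $\Sigma$ are at most $n$. Replace those below $\ve/k^2$ by $0$, and round the others down to powers of $1+\ve/k$. Let $L$ and $L'$ be the old and new covariance matrices of the non-pivot coordinates. Since $L\succeq I$,
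\[
0\preceq L-L'\preceq(\ve/k)(L+I)\preceq(2\ve/k)L .
\]
The two Gaussians are therefore at total variation distance $O(\ve)$. The number of choices of weights is $O((k/\ve)\log(nk/\ve))^{k^2}\le n(k/\ve)^{O(k^2)}$, where we used $(\log x)^j\le j!\,x$. Multiplying the counts gives the corollary.
\end{proof}

\appendix

\section{Useful Tools}

\subsection{Probability Metrics}
We use the following standard facts. The distance $h$ is a metric. It does not increase when both measures are pushed forward by the same map or convolved with the same probability measure. Its square is jointly convex, is subadditive over product measures, and is at most the relative entropy. Also, $h^2(P,Q)\le\|P-Q\|\le2h(P,Q)$.

Suppose that $P$ is the law of a random vector $\xi$ and that $F$ is a random variable on the same space. We write $P[F]$ for the signed measure $A\mapsto\E[F\one_{\xi\in A}]$. Its density with respect to $P$ is $\E[F\mid\xi]$. Thus $\|P[F]\|\le\|F\|_2$, and $F$ can be replaced by a function of $\xi$ without increasing $\|F\|_2$. On a product probability space, $P[F]\,P'[F']=(PP')[FF']$.

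\begin{proposition}\label{prop:hell}
The following hold for probability measures on a lattice.
\begin{enumerate}
\item[(a)] One can write $Q-P=P[f]+J$ with $\|f\|_2\le2h(P,Q)$ and $\|J\|\le h^2(P,Q)$.
\item[(b)] If $Q-P=P[f]+J$, then $h^2(P,Q)\le4\|f\|_2^2+2\|J\|$.
\item[(c)] Let $P_\tau$ be continuous on $[0,1]$ and continuously differentiable on $(0,1)$, with derivative $\dot P_\tau=P_\tau[f_\tau]+J_\tau$. Then
\[
h(P_0,P_1)\lesssim\int_0^1\|f_\tau\|_2\,d\tau+\Big(\int_0^1\|J_\tau\|\,d\tau\Big)^{1/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof all operations are pointwise on mass functions. Part (a) follows from the identity $Q-P=2(\sqrt Q-\sqrt P)\sqrt P+(\sqrt Q-\sqrt P)^2$.

For (b), use $(\sqrt Q-\sqrt P)^2\le|Q-P|\le2|J|$ at points where $|J|\ge|f|P$. At the other points, use $(\sqrt Q-\sqrt P)^2\le(Q-P)^2/P\le4f^2P$.

For (c), fix a lattice point and a number $\beta>\int_0^1|J_\tau|\,d\tau$. The derivative of $\sqrt{P_\tau+\beta}$ has absolute value at most $\frac12|f_\tau|\sqrt{P_\tau}+|J_\tau|/(2\sqrt\beta)$. Hence
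\[
|\sqrt{P_1}-\sqrt{P_0}|\le\tfrac12\int_0^1|f_\tau|\sqrt{P_\tau}\,d\tau+\tfrac32\sqrt\beta .
\]
Let $\beta$ decrease to $\int_0^1|J_\tau|\,d\tau$, and apply Minkowski's inequality.
\end{proof}

The next bound says that a symmetric perturbation has a second-order effect.

\begin{proposition}\label{prop:second}
For every probability measure $\Gamma$ on $\R^d$ and every $v\in\R^d$,
\[
h^2\big(\tfrac12(z^v+z^{-v})\Gamma^2,\;\Gamma^2\big)\le2\,h^4(z^v\Gamma,\Gamma).
\]
\end{proposition}

\begin{proof}
Let $A$ and $B$ be the two measures on the left. Put $\Gamma_\pm=z^{\pm v}\Gamma$ and $h_0=h(\Gamma_\pm,\Gamma)$. The density of $\Gamma_\pm-\Gamma$ with respect to $\Gamma_\pm+\Gamma$ has square integral at most $2h_0^2$. We have
\[
(\Gamma_+-\Gamma)(\Gamma_--\Gamma)=2(B-A),\qquad(\Gamma_++\Gamma)(\Gamma_-+\Gamma)=2(A+B).
\]
By Jensen's inequality, the density $g$ of the first measure with respect to the second has square integral at most $4h_0^4$. Therefore $h^2(A,B)\le\int g^2\,d(A+B)\le2h_0^4$.
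\end{proof}

\subsection{Effective Resistance}\label{app:resist}
We recall some classical facts; see~\cite{LP16}. Let $w$ be a connected graph on $\ell$ vertices. If $L_w\phi=e_a-e_b$, then $R_{ab}=\phi_a-\phi_b=\phi^TL_w\phi$. Adding edges cannot increase resistances (Rayleigh), and $\sum_ew_eR_e=\ell-1$ (Foster).

Give each forest the product of its edge weights. Kirchhoff's formula states that $R_{ab}$ is the weight of the two-component spanning forests that separate $a$ from $b$, divided by the weight of the spanning trees. In particular, there are numbers $\omega_S\ge0$ such that, for all $a$ and $b$,
\begin{equation}\label{eq:cuts}
R_{ab}=\sum_S\omega_S\,|\one_S(a)-\one_S(b)| .
\end{equation}

We also need the main theorem of~\cite{AALO18}, with its parameter fixed to a large constant.

\begin{theorem}[\cite{AALO18}]\label{thm:aalo}
There is an absolute constant $C_1$ with the following property. The vertices of any weighted graph with $k$ vertices and total weight $W>0$ can be partitioned so that the edges between parts have weight at most $W/2$, and the subgraph induced on each part has all its effective resistances at most $C_1k/W$.
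\end{theorem}

\section{Details from Section~\ref{sec:structure}}\label{app:structure}

\subsection{Bounding Shifts by Entropy}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Let $X=\sum_iX_i$ have law $P$ and weights $w$, and write $X_S=\sum_{i\in S}X_i$. Let $H$ denote entropy. For $i\notin S$, the data processing inequality for mutual information gives
\[
H(X_S+X_i)-H(X_S)=I(X_i;X_S+X_i)\ge I(X_i;X).
\]
Choose $S\subseteq[n]$ uniformly at random and add the missing summands one at a time. This gives
\begin{equation}\label{eq:info}
\tfrac12\sum_iI(X_i;X)\le H(X)-\E_SH(X_S).
\end{equation}

The entropy $H(X)$ equals the differential entropy of $X+U$, where $U$ is independent and uniform on the unit cube. Gaussians maximize entropy for a given covariance, so
\[
H(X)\le\tfrac12\log\det(I+L_w)+O(k).
\]
For the other term, note that $1-|\hat p_i(\theta)|^2=2\sum_{a<b}p_i(a)p_i(b)(1-\cos(\theta_a-\theta_b))$, and that $(1+x)/2\le e^{-(1-x^2)/4}$ on $[0,1]$. With $\theta$ uniform on $[-\pi,\pi]^k$, Fourier inversion gives
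\[
\E_S\max_v\Pr[X_S=v]\le\E_\theta\prod_i\frac{1+|\hat p_i(\theta)|}2
\le\E_\theta\exp\Big(-\tfrac12\sum_{a<b}w_{ab}\big(1-\cos(\theta_a-\theta_b)\big)\Big).
\]
Put $x_a=|\theta_a|/\pi$. Then $1-\cos(\theta_a-\theta_b)\ge1-\cos(\pi(x_a-x_b))\ge2(x_a-x_b)^2$. The last expectation is therefore at most
\[
\int_{[0,1]^k}e^{-x^TL_wx}\,dx\le e^k\int_{\R^k}e^{-x^T(I+L_w)x}\,dx=e^k\pi^{k/2}\det(I+L_w)^{-1/2}.
\]
Since $H(X_S)\ge-\log\max_v\Pr[X_S=v]$, Jensen's inequality yields $\E_SH(X_S)\ge\frac12\log\det(I+L_w)-O(k)$. By~\eqref{eq:info}, $\sum_iI(X_i;X)\lesssim k$.

The conditional law of $X$ given $X_i=e_a$ is $z_aP^{-i}$. Hence
\[
\sum_{a,b}p_i(a)p_i(b)\,h^2(z_aP^{-i},z_bP^{-i})\le4\sum_ap_i(a)\,h^2(z_aP^{-i},P)\le4I(X_i;X),
\]
which proves the first claim. The second claim follows for translated PMDs, because convolution with $p_i$ does not increase $h$. Finally,
\begin{equation}\label{eq:pair}
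(1+qu_{ab})(1+qu_{ba})=1+q(1-q)\Delta_{ab}.
\end{equation}
So for $0\le\alpha\le1/4$, the measure $1+\alpha\Delta_{ab}$ is a translated PMD with two summands and weight $2\alpha$ on $ab$. The flow $Z_w$ is the limit in norm of $\prod_e(1+w_e\Delta_e/(2j))^j$ as $j\to\infty$, and the second claim passes to the limit.
\end{proof}

\subsection{Reducing the Number of Summands}

This subsection proves Lemma~\ref{lem:reduce}. We may ignore the translation and write $P=\prod_{i\le n}p_i$.

\paragraph{Choosing the summands to deform}
Give the summands independent uniform labels in $\{0,1,2,3\}$. Let $M_j$ be the product of the summands with label $j$, and let $M=M_1M_2M_3$. The factor $M$ is never modified; its role is to smooth the errors. Define a pseudometric on $[k]$ by
\[
\rho_{ab}^2=\sum_{j=1}^3h^2(z_aM_j,z_bM_j)\le6 .
\]
The label of $i$ is independent of the other labels, and is as likely to be $0$ as to be $j$. Lemma~\ref{lem:shift}, applied to each $M_j$, therefore gives
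\[
\E\sum_{i\text{ labeled }0}\sum_{a,b}p_i(a)p_i(b)\rho_{ab}^2
=\sum_{j=1}^3\E\sum_{i\text{ labeled }j}\sum_{a,b}p_i(a)p_i(b)\,h^2(z_aM_j^{-i},z_bM_j^{-i})\lesssim k .
\]
Fix a labeling in which at least $n/5$ summands have label $0$ and the sum on the left is $O(k)$. By Markov's inequality, there is a set $\cI$ of at least $n/10$ summands with label $0$, each having a \emph{center} $c_i\in[k]$ such that
\begin{equation}\label{eq:center}
\sum_bp_i(b)\rho_{c_ib}^2\le s^2/100,\qquad\text{where }s^2=Ck/n
\end{equation}
and $C$ is an absolute constant. The \emph{core} of $i\in\cI$ is $A_i=\{b:\rho_{c_ib}\le s\}$. By~\eqref{eq:center}, the mass $q_i$ of $p_i$ outside its core is at most $1/100$.

\paragraph{The cost of a deformation}
Let $e,f$ range over ordered pairs of vertices. For an expression $D=\sum_{e,f}d_{ef}u_eu_f$ with real coefficients, put
\[
|D|_2=\sum_{e,f}|d_{ef}|\rho_e\rho_f,\qquad|D|_3=\sum_{e,f}|d_{ef}|\rho_e\rho_f(\rho_e+\rho_f).
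\]
We always read $\Delta_{ab}$ as the expression $-u_{ab}u_{ba}$.

\begin{definition}
Let $\gamma$ be the law of a CRV, and let $0<\tau<1$. A measure $\sum_{a,b}\lambda_{ab}(z_b-z_a)D_{ab}$ is \emph{admissible} for $\gamma$ at time $\tau$ if the following hold.
\begin{enumerate}
\item[(A1)] $\lambda_{ab}\ge0$, $\ \sum_{a,b}\lambda_{ab}\le1$, and $\sum_{a,b}\lambda_{ab}\rho_{ab}^2\lesssim s^2$.
\item[(A2)] $\tau(1-\tau)\sum_b(\lambda_{ab}+\lambda_{ba})\lesssim\gamma(a)$ for every $a$.
\item[(A3)] $|D_{ab}|_2\lesssim s^2$ and $|D_{ab}|_3\lesssim s^2(s+\rho_{ab})$.
\end{enumerate}
\end{definition}

\begin{lemma}[Deformation Lemma]\label{lem:deform}
Consider at most $n$ CRVs $\gamma_i$ and a Poisson flow $\Pi$. Suppose that their parameters are continuous functions of $\tau\in[0,1]$, continuously differentiable on $(0,1)$, and that for some signed measures $\Lambda_i$,
\[
\dot\gamma_i=\Lambda_i\gamma_i+\cE_i,\qquad\dot\Pi=-\Big(\sum_i\Lambda_i\Big)\Pi .
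\]
Suppose that each $\cE_i$ is a sum of at most two measures admissible for $\gamma_i$ at time $\tau$. Then $P_\tau=M\Pi\prod_i\gamma_i$ satisfies $h(P_0,P_1)\lesssim\sqrt n\,s^2$, and its mean and covariance do not depend on $\tau$.
\end{lemma}

\begin{proof}
By the product rule, $\dot P_\tau=M\Pi\sum_i\cE_i\prod_{j\ne i}\gamma_j$. Each $\cE_i$ is a combination of translates of products of three differences $u_e$. So $\dot P_\tau$ annihilates polynomials of degree at most two, which proves the last claim. For the first claim we show that
\begin{equation}\label{eq:deriv}
\dot P_\tau=P_\tau[\Phi]+J,\qquad\|\Phi\|_2^2\lesssim\frac{ns^4}{\tau(1-\tau)},\qquad\|J\|\lesssim ns^4 .
\end{equation}
Proposition~\ref{prop:hell}(c) then applies, since $(\tau(1-\tau))^{-1/2}$ is integrable.

It suffices to treat one admissible measure for each $i$. We omit the index $i$ from $\lambda_{ab}$ and $D_{ab}$. Apply Proposition~\ref{prop:hell}(a) to $u_eM_1$ and to $u_fM_2$, and multiply out. As $\rho$ is bounded, we obtain
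\[
D_{ab}M_1M_2=(M_1M_2)[F_{ab}]+J_{ab},\qquad\|F_{ab}\|_2\lesssim|D_{ab}|_2,\qquad\|J_{ab}\|\lesssim|D_{ab}|_3 .
\]
We also have $\|(z_b-z_a)M_3\|\le2\rho_{ab}$. By (A1), (A3) and Cauchy--Schwarz, the terms of index $i$ that contain some $J_{ab}$ have total norm at most a constant times
\[
\sum_{a,b}\lambda_{ab}\,\rho_{ab}\,s^2(s+\rho_{ab})\lesssim s^4 .
\]
These terms form $J$.

Realize $P_\tau$ as the law of a sum of independent vectors, one for each factor. Let $\alpha_i\in[k]$ be the outcome of $\gamma_i$. The remaining terms of index $i$ add up to $P_\tau[\Phi_i]$, where
\[
\Phi_i=\frac1{\gamma_i(\alpha_i)}\sum_{a,b}\lambda_{ab}\big(\one_{\alpha_i=b}-\one_{\alpha_i=a}\big)F_{ab}.
\]
Here (A2) ensures that $\lambda$ involves only vertices in the support of $\gamma_i$. Conditionally on the outcomes of $M_1$ and $M_2$, the $\Phi_i$ are independent and have mean zero. They are therefore orthogonal. By (A1)--(A3),
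\[
\|\Phi_i\|_2^2\lesssim s^4\sum_{a:\gamma_i(a)>0}\frac{\big(\sum_b(\lambda_{ab}+\lambda_{ba})\big)^2}{\gamma_i(a)}\lesssim\frac{s^4}{\tau(1-\tau)} .
\]
Thus~\eqref{eq:deriv} holds with $\Phi=\sum_i\Phi_i$.
\end{proof}

We apply this lemma three times, each time at cost $O(\sqrt n\,s^2)=O(k/\sqrt n)$. Fixed factors other than $M$ can be left out, since convolution does not increase $h$. In the dimension counts below, we use the fact that the measures $z_a/z_b$, for $a,b\in[k]$, span a space $\mathcal V$ of dimension at most $k^2$.

\paragraph{First deformation: collapsing the cores}
For $i\in\cI$, dropping the index, write $p=(1-q)\pi_0+q\nu$. Here $\pi_0$ is a CRV supported on the core and $\nu$ is supported outside it. (Terms containing $\nu$ are absent if $q=0$.) For a CRV $\pi_1$ on the core, to be chosen, put
\[
\delta=\pi_1-\pi_0,\qquad\pi=\pi_0+\tau\delta,\qquad\eta=q(\nu-\pi),\qquad\gamma=\pi+\eta,\qquad\Lambda=(1-q)(\delta\bar\pi+\bar\delta\eta).
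\]
Since $\dot\gamma=(1-q)\delta$, multiplying out $\Lambda\gamma$ gives
\begin{equation}\label{eq:E1}
\cE=\dot\gamma-\Lambda\gamma=-(1-q)\,\delta\,(\pi\bar\pi-1)-(1-q)\,\eta\,(\delta\bar\pi+\bar\delta\pi+\bar\delta\eta).
\end{equation}

We check that both terms are admissible. We have
\[
\delta=\sum_{a,b}\pi_0(a)\pi_1(b)(z_b-z_a),\qquad\eta=\sum_{a,b}q\,\pi(a)\nu(b)(z_b-z_a).
\]
Both systems of coefficients satisfy (A2), because $\gamma=(1-q)((1-\tau)\pi_0+\tau\pi_1)+q\nu$. The first satisfies (A1) because the core has diameter at most $2s$. The second satisfies (A1) by~\eqref{eq:center} and
\begin{equation}\label{eq:far}
\rho_{ab}\le s+\rho_{cb}\le2\rho_{cb}\qquad(a\in A,\ b\notin A).
\end{equation}
As $\delta$ and $\eta$ have total mass zero, the other factors in~\eqref{eq:E1} are
\begin{gather*}
\pi\bar\pi-1=\tfrac12\sum_{a,b}\pi(a)\pi(b)\Delta_{ab},\qquad
\delta\bar\pi+\bar\delta\pi=\sum_{a,b}\delta(a)\pi(b)\Delta_{ab},\\
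\bar\delta\eta=\sum_{a,b}\delta(a)\eta(b)\,u_{ac}u_{cb}.
\end{gather*}
Each has $|\cdot|_2\lesssim s^2$ and $|\cdot|_3\lesssim s^3$. The first two involve only the core. For the third, use $\sum_b|\eta(b)|\rho_{cb}^2\le s^2$, the bounds $\|\delta\|,\|\eta\|\le2$, and Cauchy--Schwarz. This proves (A3).

Next, $\Lambda(\tau)=\Lambda(0)+\tau(1-q)^2\delta\bar\delta$. Here $\Lambda(0)\in\mathcal V$ is linear in $\delta$, and $\delta\bar\delta=\sum_{a<b}\delta(a)\delta(b)\Delta_{ab}$. We choose the endpoints $\pi_{i,1}$ so that
\begin{equation}\label{eq:constraints}
\sum_{i\in\cI}\Lambda_i(0)=0,\qquad
\tilde w_{ab}:=-\sum_{i\in\cI}(1-q_i)^2\delta_i(a)\delta_i(b)\ge0\quad\text{for all }a<b .
\end{equation}
Lemma~\ref{lem:deform} then applies with the symmetric flow $\Pi=Z_{\tau^2\tilde w}$.

The choice $\delta_i=0$ satisfies~\eqref{eq:constraints}. Among all solutions, take one that minimizes the total support size of the $\pi_{i,1}$. We claim that all but at most $2k^2$ of them are point masses. Suppose not. For each $\pi_{i,1}$ that is not a point mass, pick $a_i\ne b_i$ in its support, and perturb it by $\theta x_i(z_{a_i}-z_{b_i})$. There is a nonzero vector $(x_i)$ for which $\sum_i\Lambda_i(0)$ is unchanged and every $\tilde w_{ab}$ has zero derivative at $\theta=0$, since these are at most $2k^2$ homogeneous linear equations. Each $\tilde w_{ab}$ is quadratic in $\theta$, and the coefficient of $\theta^2$ is
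\[
\sum_{i:\{a_i,b_i\}=\{a,b\}}(1-q_i)^2x_i^2\ge0 .
\]
So~\eqref{eq:constraints} holds for every $\theta$. Increasing $\theta$ until some probability reaches zero contradicts minimality.

We now have a set $\cI'\subseteq\cI$ of $n'\ge n/10-2k^2$ summands whose core mass sits at a single vertex. From now on, $c_i$ denotes that vertex. By~\eqref{eq:center} and~\eqref{eq:far}, each of these summands has the form
\begin{equation}\label{eq:star}
z_c(1+y),\qquad y=\sum_{b\notin A}p(b)u_{cb},\qquad\sum_{b\notin A}p(b)\le\frac1{100},\qquad\sum_{b\notin A}p(b)\rho_{cb}^2\le\frac{s^2}{25}.
\end{equation}

\paragraph{Second deformation: switching off half of the summands}
Fix $i\in\cI'$. In this paragraph, $b$ and $b'$ range over the vertices outside its core. Order these vertices by increasing $\rho_{cb}$, breaking ties arbitrarily. Write $b\vee b'$ for the later and $b\wedge b'$ for the earlier of two vertices. We approximate $y^2$ by
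\[
Q=-\sum_{b,b'}p(b)p(b')\,u_{c,\,b\vee b'}\,u_{b\wedge b',\,c}.
\]
Unlike $y^2$, the measure $Q$ always lies in $\mathcal V$, because $u_{cb}u_{b'c}=u_{b'b}-u_{cb}-u_{b'c}$. By~\eqref{eq:star} and Cauchy--Schwarz, $|Q|_2\le s^2$ and $|Q|_3\le2s^3$. Moreover,
\[
z_c(Q-y^2)=-\sum_bp(b)(z_b-z_c)N_b,\qquad\text{where }N_b=p(b)\Delta_{cb}+2\sum_{b'\text{ before }b}p(b')\Delta_{cb'}.
\]
We have $|N_b|_2\le2s^2$. The ordering gives $|N_b|_3\le4s^2\rho_{cb}$.

Consider the polytope of vectors $x\in[0,2]^{\cI'}$ such that
\[
\sum_i(x_i-1)=0,\qquad\sum_i(x_i-1)y_i=0,\qquad\sum_i(x_i-1)Q_i=0 .
\]
It contains the all-ones vector, and there are at most $2k^2+1$ scalar equations. Let $x$ be an extreme point. At most $2k^2+1$ of its coordinates lie outside $\{0,2\}$, and at most $n'/2$ equal $2$. Hence at least $n'/2-2k^2-1$ of them equal $0$.

Put $t=\sqrt{1+\tau(x_i-1)}$, so that $\dot t\,t=(x_i-1)/2$ and $\sqrt{1-\tau}\le t\le\sqrt2$. Let
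\[
\gamma=z_c(1+ty),\qquad\Lambda=\dot t\,(y-tQ).
\]
Then $\gamma$ is a CRV, and
\[
\cE=\dot\gamma-\Lambda\gamma=\dot t\,t\,z_c\,(Q-y^2+tyQ)=\frac{x_i-1}2\sum_bp(b)(z_b-z_c)(tQ-N_b).
\]
This is admissible with $\lambda_{cb}=p(b)$. Indeed, (A1) follows from~\eqref{eq:star}, (A2) follows from $\gamma(b)=tp(b)$ and $\gamma(c)\ge1/2$, and (A3) was checked above.

The equations for $x$ give $\sum_i\Lambda_i=\sum_i\dot t_iy_i$ and $\sum_i(1-t_i^2)y_i=0$. We can therefore take
\[
\Pi=\exp\Big(\sum_i(1-t_i)y_i\Big)=\exp\Big(\tfrac12\sum_i(1-t_i)^2y_i\Big).
\]
The first expression has the derivative required by Lemma~\ref{lem:deform}, and the second shows that the rates are nonnegative. At $\tau=0$ the flow is trivial. At $\tau=1$, every summand with $x_i=0$ is deterministic, and by~\eqref{eq:star} the rates $r_{cb}$ of $\Pi$ satisfy
\begin{equation}\label{eq:rates}
\sum_{c,b}r_{cb}\le n'/100,\qquad\sum_{c,b}r_{cb}\rho_{cb}^2\le n's^2/25 .
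\end{equation}

\paragraph{Third deformation: making the flow symmetric}
Divide each positive rate $r_{cb}$ into $\lceil r_{cb}(2+\rho_{cb}^2/s^2)\rceil$ equal pieces. By~\eqref{eq:rates}, there are at most $0.06n'+k^2\le n$ pieces. A piece of size $r$ on the pair $(c,b)$ has $r\le1/2$ and $r\rho_{cb}^2\le s^2$. For each piece, introduce a new summand
\[
\gamma=z_c(1+\tau ru_{cb}),\qquad\text{with}\qquad\Lambda=ru_{cb}-\tau r^2\Delta_{cb}.
\]
These summands are deterministic at $\tau=0$, so a translation compensates for introducing them. Let $\Pi$ be the product, over all pieces, of $\exp((1-\tau)ru_{cb}+\frac12\tau^2r^2\Delta_{cb})$. This flow has the required derivative. It starts at the flow produced by the second deformation and ends at a symmetric flow. Using $u_{cb}^2=(1+u_{cb})\Delta_{cb}$, we find
\[
\cE=\dot\gamma-\Lambda\gamma=r\,(z_b-z_c)\cdot\big(-\tau(1-\tau r)\,r\Delta_{cb}\big).
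\]
This is admissible with $\lambda_{cb}=r$, since $r\rho_{cb}^2\le s^2$, $\gamma(b)=\tau r$ and $\gamma(c)\ge1/2$.

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
The three deformations turn $P$ into the product of a translated PMD and a symmetric flow. They preserve the mean and covariance, and their total Hellinger cost is $O(k/\sqrt n)$. Absorb the deterministic summands into the translation. The number of summands has then dropped by at least
\[
(n'/2-2k^2-1)-(0.06n'+k^2)\ge0.044n-5k^2 .
\]
This is at least $n/100$ when $C_0$ is large.
\end{proof}

\subsection{Decomposing the Flow}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Apply the following two rules, in any order, until neither applies. The first deletes an edge whose current resistance exceeds $1/(Kk)$. The second deletes all edges of a cut $(S,B\setminus S)$ that violates property~2 in a current component $B$. The process ends because each step deletes an edge.

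Let $F$ be the graph of the edges deleted by the first rule, and suppose that its weight is at least $C_1Kk^2$. By Theorem~\ref{thm:aalo}, $F$ has a subgraph $F'$ that contains an edge and whose own resistances are all at most $1/(Kk)$. Just before the first edge of $F'$ was deleted, all of $F'$ was present. By Rayleigh monotonicity, that edge had resistance at most $1/(Kk)$, a contradiction.

For the second rule, consider the potential $\sum_B|B|^{3/2}$. It starts at no more than $k^{3/2}$ and never increases. Cutting a component of size $\ell$ into sets of sizes $j$ and $\ell-j$ lowers it by at least
\[
j\big(\sqrt\ell-\sqrt j\big)+(\ell-j)\big(\sqrt\ell-\sqrt{\ell-j}\big)\ge j(\ell-j)/\sqrt\ell .
\]
The weight deleted in this step is at most $K\sqrt k$ times the right-hand side. So the second rule deletes total weight at most $Kk^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
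Write $Z_w=(Z_{w/5})^5$. We replace the five factors, one at a time, by translated PMDs with mean $0$ and weights $w/5$. In a given round, let $M_1,\dots,M_4$ be the other four factors, and put $\rho_{ab}^2=\sum_{j=1}^4h^2(z_aM_j,z_bM_j)$. Lemma~\ref{lem:shift} gives $\sum_ew_e\rho_e^2\lesssim k$. For each edge, let
\[
m_e=\lceil w_e(1+Kk\rho_e^2)\rceil,\qquad\alpha_e=\frac{w_e}{10m_e}\le\frac1{10}.
\]
Replace $Z_{w/5}=\prod_e\exp(\alpha_e\Delta_e)^{m_e}$ by $\prod_e(1+\alpha_e\Delta_e)^{m_e}$. By~\eqref{eq:pair}, this is a translated PMD with mean $0$, weights $w/5$, and $2\sum_em_e\lesssim Kk^2$ summands.

We have $\exp(\alpha\Delta_e)-1-\alpha\Delta_e=\alpha^2\Delta_e^2\int_0^1(1-t)\exp(t\alpha\Delta_e)\,dt$. Applying one difference to each $M_j$ gives $\|\Delta_e^2M_1M_2M_3M_4\|\le(2\rho_e)^4$. By telescoping, the error of the round in norm is at most a constant times
\[
\sum_em_e\alpha_e^2\rho_e^4\le\sum_e\frac{w_e\rho_e^2}{Kk}\lesssim\frac1K .\qedhere
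\]
\end{proof}

\subsection{Converting a Block to a Discretized Gaussian}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Let $\ell=|B|$.

\medskip\noindent\emph{Choosing the pivot.}
By~\eqref{eq:cuts}, the cut hypothesis and Foster's identity,
\[
\sum_{a<b}R_{ab}=\sum_S\omega_S|S|\,|B\setminus S|\le\frac1\kappa\sum_S\omega_S\,w(S,B\setminus S)=\frac1\kappa\sum_ew_eR_e=\frac{\ell-1}\kappa .
\]
So some $o\in B$ satisfies $\sum_aR_{ao}\le2/\kappa$. The coordinates of both $Z_w$ and $G$ sum to zero, so we may drop coordinate $o$. From now on $e_o=0$ and $z_o=1$. Then $R_{ab}=(e_a-e_b)^TL^{-1}(e_a-e_b)$, and $\tr L^{-1}=\sum_aR_{ao}\le2/\kappa$.

We also need a rough bound on $R_*=\max_{a,b}R_{ab}$. Let $L_w\phi=e_a-e_b$ in $\R^B$, and let $g_1,\dots,g_{\ell-1}$ be the gaps between the sorted values of $\phi$. Then $R_{ab}\le\sum_jg_j$. Applying the cut hypothesis to the level sets of $\phi$ gives $R_{ab}=\phi^TL_w\phi\ge\kappa\sum_jj(\ell-j)g_j^2$. By Cauchy--Schwarz,
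\begin{equation}\label{eq:diam}
R_*\le\frac1\kappa\sum_{j=1}^{\ell-1}\frac1{j(\ell-j)}\lesssim\frac1{\kappa\sqrt\ell}.
\end{equation}

\medskip\noindent\emph{Shifts of the flow.}
We next prove that
\begin{equation}\label{eq:flowshift}
\|u_{ab}Z_{w/8}\|\lesssim\sqrt{R_{ab}}\quad\text{for all }a,b,\qquad\sum_ah^2(z_aZ_{w/8},Z_{w/8})\lesssim\frac1\kappa .
\end{equation}
With $\phi$ as above, put $S_x^{ab}=\frac12\sum_yw_{xy}(\phi_y-\phi_x)u_{xy}$. Then
\[
\sum_xS_x^{ab}z_x=\tfrac12\sum_{x,y}w_{xy}(\phi_y-\phi_x)(z_y-z_x)=z_a-z_b .
\]
In particular, $z_x=1+\sum_yS_y^{xo}z_y$. Substituting this four times gives
\begin{equation}\label{eq:expand}
z_a-z_b=\sum_{j=1}^4\sum_xA_x^{(j)}+\sum_xA_x^{(5)}z_x,\qquad A_x^{(1)}=S_x^{ab},\quad A_y^{(j+1)}=\sum_xA_x^{(j)}S_y^{xo}.
\end{equation}

Realize $Z_{w/40}$ by independent Poisson variables $\xi_{xy}$ with means $w_{xy}/80$. For an edge $xy$ we have $u_{xy}Z_{w/40}=Z_{w/40}[\xi_{xy}/\E\xi_{xy}-1]$. Hence $S_x^{ab}Z_{w/40}=Z_{w/40}[f_x^{ab}]$, where
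\[
f_x^{ab}=40\sum_y(\phi_y-\phi_x)(\xi_{xy}-\E\xi_{xy}),\qquad\sum_x\|f_x^{ab}\|_2^2=40R_{ab}.
\]
Realize $Z_{w/8}$ by five independent copies of these variables. Let $F_x^{(1)}$ be $f_x^{ab}$ evaluated on the first copy. Let $F_y^{(j+1)}=\sum_xF_x^{(j)}f_y^{xo}$, with $f_y^{xo}$ evaluated on copy $j+1$. Then $A_x^{(j)}Z_{w/8}=Z_{w/8}[F_x^{(j)}]$.

Conditionally on the earlier copies, $F_x^{(j)}$ is a centered function of the variables $(\xi_{xy})_y$ in copy $j$. For fixed $j$, the variables $F_x^{(j)}$, $x\in B$, are therefore orthogonal. It follows that $\|F_y^{(j+1)}\|_2^2=\sum_x\|F_x^{(j)}\|_2^2\|f_y^{xo}\|_2^2$, and by induction
\[
\Big\|\sum_xF_x^{(j)}\Big\|_2^2=\sum_x\|F_x^{(j)}\|_2^2\le40^jR_{ab}R_*^{j-1}.
\]
Now~\eqref{eq:expand} and~\eqref{eq:diam} give $(z_a-z_b)Z_{w/8}=Z_{w/8}[F]+J$, with
\[
\|F\|_2\lesssim\sqrt{R_{ab}},\qquad\|J\|\le\sum_x\|F_x^{(5)}\|_2\lesssim\sqrt{\ell R_{ab}}\,R_*^2\lesssim\frac{\sqrt{R_{ab}}}{\kappa\sqrt\ell}.
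\]
This proves the first bound in~\eqref{eq:flowshift}. Taking $b=o$ and using Proposition~\ref{prop:hell}(b), we get $h^2(z_aZ_{w/8},Z_{w/8})\lesssim R_{ao}+1/(\kappa^2\ell)$. Summing over $a$ proves the second.

Write $\cN_t=\cN(0,tL)$. Direct computation gives
\begin{equation}\label{eq:gaussshift}
h^2(z^v\cN_t,\cN_t)=2\big(1-e^{-v^TL^{-1}v/(8t)}\big)\le v^TL^{-1}v/(4t).
\end{equation}

\medskip\noindent\emph{Comparison after smoothing.}
Let $W$ be the law of a vector in $\R^{\ell-1}$ whose coordinates are independent, each with density proportional to $(\sin(x/6)/x)^6$. The coordinates are symmetric and have a finite fourth moment, and $\widehat W$ vanishes outside $[-1,1]^{\ell-1}$. Put $\Gamma_t=WZ_{(1-t)w}\cN_t$. Writing $\theta_e=\theta_a-\theta_b$ for $e=ab$, with $\theta_o=0$, we have
\[
\partial_t\widehat\Gamma_t(\theta)=-\sum_ew_e\big(\theta_e^2/2-1+\cos\theta_e\big)\,\widehat\Gamma_t(\theta).
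\]
On the support of $\widehat W$ we have $|\theta_e|\le2$. The function $(x^2/2-1+\cos x)/(2\cos x-2)^2$ is smooth on $(-2\pi,2\pi)$. After multiplication by a smooth cutoff equal to $1$ on $[-2,2]$, it is the Fourier transform of a fixed integrable function on $\R$. Push this function forward along $x\mapsto x(e_a-e_b)$ to obtain a measure $T_e$ with $\|T_e\|\lesssim1$. Comparing Fourier transforms,
\[
\Gamma_1-\Gamma_0=-\int_0^1\sum_ew_eT_e\Delta_e^2\Gamma_t\,dt .
\]
For $t\le1/2$, the measure $\Gamma_t$ has $(Z_{w/8})^4$ as a factor. For $t\ge1/2$, it has $(\cN_{1/8})^4$ as a factor. So~\eqref{eq:flowshift} and~\eqref{eq:gaussshift} give $\|\Delta_e^2\Gamma_t\|\lesssim R_e^2$, and
\begin{equation}\label{eq:smoothed}
h^2(WZ_w,W\cN_1)\le\|\Gamma_1-\Gamma_0\|\lesssim\sum_ew_eR_e^2 .
\end{equation}

\medskip\noindent\emph{Removing the smoothing.}
Let $\lfloor\cdot\rceil$ also denote the pushforward of a measure under coordinatewise rounding. Write $\lfloor W\rceil=\prod_{a\ne o}V_a$, where $V_a$ is the law of $\zeta e_a$ for a symmetric integer variable $\zeta$ with $\E\zeta^4\lesssim1$. Take $\Gamma=Z_{w/2}$. By convexity, Proposition~\ref{prop:second}, and the inequality $h(z_a^j\Gamma,\Gamma)\le|j|\,h(z_a\Gamma,\Gamma)$,
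\[
h^2(V_aZ_w,Z_w)\le2\,\E\zeta^4\cdot h^4(z_a\Gamma,\Gamma).
\]
The triangle inequality and~\eqref{eq:flowshift} now give
\[
h(\lfloor W\rceil Z_w,Z_w)\le\sum_{a\ne o}h(V_aZ_w,Z_w)\lesssim\sum_ah^2(z_a\Gamma,\Gamma)\lesssim1/\kappa .
\]
The same argument applies to the unrounded $W$, with $\Gamma=\cN_{1/2}$ and~\eqref{eq:gaussshift}. It gives $h(W\cN_1,\cN_1)\lesssim\tr L^{-1}\lesssim1/\kappa$.

Since $Z_w$ is supported on the lattice, $\lfloor WZ_w\rceil=\lfloor W\rceil Z_w$. Therefore
\[
h(Z_w,\lfloor\cN_1\rceil)\le h(Z_w,\lfloor W\rceil Z_w)+h(WZ_w,W\cN_1)+h(W\cN_1,\cN_1).
\]
Together with~\eqref{eq:smoothed}, this proves the lemma.
\end{proof}

\section{Details from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Since $r\le N$, we may assume that $\dtv(X,G+Y)\le1/3$. Recall that $N\ge Ck$ and $m\le rN/C$, where $C$ is as large as we wish.

\medskip\noindent\emph{Finding nondegenerate coordinates.}
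For $v\in\R^k$, the variance of $\langle v,X\rangle$ is $\sigma_v^2=\frac29N\sum_{j\le r}(v_{2j-1}-v_{2j})^2$. If $\sigma_v>0$, the Berry--Esseen theorem shows that $\langle v,X\rangle$ lies in any given interval of length $\sigma_v/2$ with probability at most $0.2+O(N^{-1/2})\le1/2$. By Chebyshev's inequality, a variable with variance at most $\sigma_v^2/100$ lies in some such interval with probability at least $0.84$. Hence
\begin{equation}\label{eq:var}
\Var\langle v,G\rangle+\Var\langle v,Y\rangle\ge\frac N{450}\sum_{j\le r}(v_{2j-1}-v_{2j})^2 .
\end{equation}
We also have $\Var\langle v,Y\rangle\le\sum_av_a^2\,\E Y_a$, where $Y_a$ is coordinate $a$ of $Y$.

Call a set of coordinates \emph{heavy} if the sum of $\E Y_a$ over it exceeds $N/900$. Any family of disjoint heavy sets has at most $900m/N\le r/4$ members. So at most $r/4$ of the pairs $\{2j-1,2j\}$ contain a heavy coordinate.

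Suppose that both coordinates of a pair are pivots. The block $B$ with pivot $2j-1$ does not contain $2j$, and $\langle\one_B,G\rangle$ is constant. By~\eqref{eq:var}, $B$ is heavy. Different pairs give different blocks, so this happens for at most $r/4$ pairs. (If every coordinate of $G$ is rounded, there are no pivots.)

We can therefore choose a set $S$ of $d\ge r/2$ coordinates, from distinct pairs, that are neither heavy nor pivots. On these coordinates $G$ equals $\lfloor g\rceil$ for some Gaussian $g\sim\cN(\mu,\Sigma)$ in $\R^S$. For a unit vector $v$ supported on $S$, inequality~\eqref{eq:var} gives $\Var\langle v,G\rangle\ge N/900$. Rounding changes $\langle v,g\rangle$ by at most $\sqrt d/2\le\sqrt N/60$. Thus
\[
\Sigma\succeq\sigma^2I,\qquad\text{where }\sigma=\sqrt N/60 .
\]
For the rest of the proof, all vectors are restricted to $S$.

\medskip\noindent\emph{The test function.}
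Let $\nu=\mu+\E Y$ and $\theta=N^{-1/2}$. The coordinates $X_a$ are independent binomials with $N$ trials and success probability $1/3$ or $2/3$. For $|t|\le2\theta$,
\[
\log\E e^{\mathrm it(X_a-\nu_a)}=\mathrm it(\E X_a-\nu_a)-\frac{Nt^2}9\pm\frac{\mathrm iNt^3}{81}+O(Nt^4).
\]
In this range the characteristic function has modulus at least $1/2$. Its phase $\varphi$ satisfies $|\varphi(2\theta)-2\varphi(\theta)|=2\theta/27+O(\theta^2)$. We also have
\[
|\sin(\varphi(2\theta)-2\varphi(\theta))|\le|\sin\varphi(2\theta)|+2|\sin\varphi(\theta)| .
\]
So some $t_a\in\{\theta,2\theta\}$ satisfies $|\E\sin(t_a(X_a-\nu_a))|\ge\theta/100$. Choose $\alpha_a\in[-1,1]$ with $\alpha_a\E\sin(t_a(X_a-\nu_a))=\theta/100$, and define the Riesz-type product
\[
\Psi(x)=\operatorname{Im}\prod_{a\in S}\Big(1+\frac{\mathrm i\alpha_a}{\sqrt d}\sin(t_ax_a)\Big).
\]
This function is odd, $|\Psi|\le(1+1/d)^{d/2}\le2$, and all its third partial derivatives are $O(\theta^3/\sqrt d)$. By independence, and since $\theta\sqrt d\le1$,
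\begin{equation}\label{eq:signal}
\E\Psi(X-\nu)=\operatorname{Im}\Big(1+\frac{\mathrm i\theta}{100\sqrt d}\Big)^d\ge\frac{\theta\sqrt d}{200}.
\end{equation}

\medskip\noindent\emph{The test on $G+Y$.}
We change $G+Y-\nu$ into a symmetric vector in two steps. First, let $\zeta$ be standard normal, and let $U$ be independent and uniform on $[-\frac12,\frac12]$. Poisson summation, applied to the density of $x+\sigma\zeta+U$, gives for $|t|\le1$
\[
\big|\E e^{\mathrm it\lfloor x+\sigma\zeta\rceil}-\E e^{\mathrm it(x+\sigma\zeta+U)}\big|\le\sum_{j\ne0}e^{-\sigma^2(t+2\pi j)^2/2}\lesssim e^{-\sigma^2}.
\]
Write $g$ as the sum of a Gaussian $g'$ and an independent $\cN(0,\sigma^2I)$ vector. Conditionally on $g'$ and $Y$, the expectation of the product defining $\Psi$ factorizes. So replacing each $\lfloor g_a\rceil$ by $g_a+U_a$, with independent copies $U_a$ of $U$, changes $\E\Psi(G+Y-\nu)$ by $O(\sqrt d\,e^{-\sigma^2})$.

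Second, $Y-\E Y$ is a sum of $m$ independent centered vectors, each of $\ell_1$ norm at most $2$. Multiply these vectors, one at a time, by independent uniform signs. This preserves their first two moments. By Taylor's theorem, each replacement changes the expectation by $O(\theta^3/\sqrt d)$.

After both steps the argument of $\Psi$ is symmetric about the origin, so the expectation is zero. Consequently,
\[
|\E\Psi(G+Y-\nu)|\lesssim\theta\sqrt d\,\Big(\sqrt N\,e^{-N/3600}+\frac m{dN}\Big).
\]
For large $C$, the left-hand side is thus at most $\theta\sqrt d/400$. Comparing with~\eqref{eq:signal} and using $|\Psi|\le2$, we conclude that
\[
\dtv(X,G+Y)\ge\frac{\theta\sqrt d}{1600}\gtrsim\sqrt{r/N}.\qedhere
\]
\end{proof}

\end{document}
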